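\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\polyring}[1]{\mathbb C[z_1,\ldots,z_{#1}]}
\DeclareMathOperator{\spa}{span}

\title[A kernel inequality and isomorphisms of operator algebras]
{A kernel inequality and isomorphisms of universal operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  To a radical homogeneous ideal $I \subset \mathbb C[z_1,\ldots,z_d]$ one
  associates the universal operator algebra $\mathcal A_I$ of a commuting row
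  contraction annihilated by $I$. Confirming a conjecture of Davidson, Ramsey
  and Shalit, Hartz showed that two such algebras are isomorphic exactly when
  the underlying varieties are related by a length preserving linear bijection.
  We give a short and elementary proof of this theorem. In place of the
  closedness of sums of Fock spaces, it uses an inequality between two positive
  kernels on a finite union of subspaces, which follows from the Schur product
  theorem by induction on the number of subspaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\B_d$ denote the open unit ball of $\C^d$. The kernel
\begin{equation*}
  K(z,w) = \frac{1}{1-\langle z,w \rangle} \qquad (z,w \in \B_d)
\end{equation*}
defines the Drury-Arveson space $H^2_d$, on which multiplication by the
coordinate functions is a commuting row contraction $(M_{z_1},\ldots,M_{z_d})$.
Given a homogeneous ideal $I \subset \polyring{d}$, we compress this tuple to
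$\F_I = H^2_d \ominus I$ and write $\A_I$ for the unital norm-closed algebra
which the compressions generate. By work of Arveson \cite{arveson} and Popescu
\cite{popescu}, $\A_I$ is universal among the operator algebras generated by
commuting row contractions that are annihilated by $I$.

Davidson, Ramsey and Shalit \cite{drs} set out to classify these algebras, for
radical $I$, in terms of the zero set $V(I)$ of $I$, or rather of
$Z(I) = V(I) \cap \overline{\B_d}$. They established the implication
(i) $\Rightarrow$ (ii) of the following theorem, proved the converse for a class
of varieties which they called tractable, and conjectured that it always holds.
This was confirmed by Hartz \cite{hartz}.

\begin{thm}
  \label{thm:main}
  For radical homogeneous ideals $I \subset \polyring{d}$ and
  $J \subset \polyring{d'}$, the following are equivalent.
  \begin{enumerate}[label=\normalfont{(\roman*)}]
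    \item $\A_I$ and $\A_J$ are isomorphic as algebras.
    \item Some pair of linear maps $A: \C^{d'} \to \C^d$ and
      $B: \C^d \to \C^{d'}$ restricts to a pair of mutually inverse bijections
      between $Z(J)$ and $Z(I)$.
  \end{enumerate}
  If {\normalfont (ii)} holds, then composition with $A$ is an isomorphism from
  $\A_I$ onto $\A_J$ which is implemented by a similarity, and hence is
  completely bounded.
\end{thm}

The difficulty lies in showing that $K(\cdot,\lambda) \mapsto K(\cdot,A\lambda)$
defines a bounded operator on $\F_J$, and it was observed in \cite{drs} that one
may take $V(J)$ to be a finite union of subspaces for this purpose. Hartz deduces
boundedness from his theorem that finite sums of full Fock spaces over subspaces
of $\C^d$ are closed. That theorem, in turn, is proved by estimating Friedrichs
angles in the Calkin algebra, by means of the irreducible representations of a
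$C^*$-algebra generated by projections. Later work, such as
\cite{kennedy_shalit}, \cite[Section 11]{hartz_shalit} and the recent
\cite{ssss}, refers to \cite{hartz} for the result, and we are not aware of
another proof in the literature.

In this note, we prove boundedness directly, in the form of an inequality
\begin{equation*}
  K(Az,Aw) \preceq C\, K(z,w)
\end{equation*}
between positive kernels on a union of subspaces $V_1, \ldots, V_r$. The new
ingredient is the following observation. If $Q_i$ is the orthogonal projection
onto $V_i^\bot$, then the positive kernel $\langle Q_i z, Q_i w \rangle$ is zero
as soon as one of its arguments lies in $V_i$. Multiplication by it therefore
turns a kernel inequality on the other $r-1$ subspaces into one on all $r$ of
them. Adding up the $r$ inequalities obtained in this way gives the inductive
step. The argument uses only finite dimensional linear algebra and the Schur
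product theorem, and it produces an explicit constant. The closedness theorem of
\cite{hartz} is neither used nor reproved.

Two features of the argument come from the earlier papers: the common
intersection of the subspaces is treated separately, as in
\cite[Lemma 7.12]{drs} and \cite[Section 4]{hartz}, and the induction is on the
number of subspaces, as in \cite{hartz}. For the use of Schur products to bound
composition operators in a different setting, see Jury \cite{jury}.

Section 2 explains, following \cite{drs}, why the kernel inequality is all that
is needed for (ii) $\Rightarrow$ (i). The inequality itself is
Theorem \ref{thm:domination} in Section 3, which takes the place of Sections 3
to 5 of \cite{hartz}. The implication (i) $\Rightarrow$ (ii) is quoted from
\cite{drs} in \cite{hartz}; we include a proof in Section 4, so that no result
of either paper is assumed.

\section{Algebra isomorphisms and positive kernels}

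Throughout, $I \subset \polyring{d}$ and $J \subset \polyring{d'}$ are radical
homogeneous ideals. We take them to be proper, since the conditions
$1 \in I$, $\A_I = \{0\}$ and $Z(I) = \emptyset$ are equivalent. Put
$Z^0(I) = V(I) \cap \B_d$ and $k_\lambda = K(\cdot,\lambda)$, and let $S_I$ be
the compression of $(M_{z_1},\ldots,M_{z_d})$ to $\F_I$.

If $f \in H^2_d$ vanishes on $Z^0(I)$, then its homogeneous components vanish on
the cone $V(I)$. By the Nullstellensatz, they lie in $I$, and so
$f \in \overline{I}$. Conversely, all elements of $\overline{I}$ vanish on
$Z^0(I)$. Passing to orthogonal complements gives
\begin{equation}
  \label{eqn:span}
  \F_I = \overline{\spa} \{ k_\lambda : \lambda \in Z^0(I) \}.
\end{equation}
Since $M_{z_i}^* k_\lambda = \overline{\lambda_i} k_\lambda$, every polynomial
$p$ satisfies
\begin{equation}
  \label{eqn:eigen}
  p(S_I)^* k_\lambda = \overline{p(\lambda)}\, k_\lambda
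  \qquad (\lambda \in Z^0(I)).
\end{equation}
In particular, $|p| \le \|p(S_I)\|$ on $Z^0(I)$, and hence on its closure
$Z(I)$. Thus $p(S_I) \mapsto p|_{Z(I)}$ extends to a contractive homomorphism
$\A_I \to C(Z(I))$, which is injective by \eqref{eqn:span} and
\eqref{eqn:eigen}. We use it to view the elements of $\A_I$ as functions on
$Z(I)$; each of them is a uniform limit of polynomials.

A kernel $L: X \times X \to \C$ on a set $X$ is \emph{positive} if the matrix
$(L(x_j,x_k))_{j,k}$ is positive semidefinite for all $x_1,\ldots,x_n \in X$.
We write $L_1 \preceq L_2$ if $L_2 - L_1$ is positive. The Schur product theorem
says that pointwise products of positive kernels are positive. In other words,
an inequality $L_1 \preceq L_2$ may be multiplied by a positive kernel.

For a linear map $T$ between finite dimensional Hilbert spaces, we define
\begin{equation*}
  G_T(z,w) = \langle Tz, Tw \rangle \quad \text{and} \quad
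  K_T = \frac{1}{1-G_T} = \sum_{n=0}^\infty G_T^n,
\end{equation*}
the latter on any set which $T$ maps into the open unit ball. The identity
\begin{equation}
  \label{eqn:gram}
  \sum_{j,k} a_j \overline{a_k}\, G_T(x_j,x_k) = \langle T^* T x, x \rangle,
  \quad \text{where } x = \sum_j a_j x_j,
\end{equation}
shows that $G_T$, and therefore also $K_T$, is positive.

The next result is the passage from Hilbert spaces to algebras used in
\cite[Theorem 7.17]{drs}.

\begin{prop}
  \label{prop:similarity}
  Let $A$ and $B$ be as in Theorem \ref{thm:main} {\normalfont (ii)}. Then $A$
  preserves the length of every vector in $V(J)$, and $B$ that of every vector
  in $V(I)$. If, for some constant $C$,
  \begin{equation*}
    K_A \preceq C K \text{ on } Z^0(J) \quad \text{and} \quad
    K_B \preceq C K \text{ on } Z^0(I),
  \end{equation*}
  then $f \mapsto f \circ A$ is an isomorphism from $\A_I$ onto $\A_J$ which is
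  implemented by a similarity.
\end{prop}

\begin{proof}
  By homogeneity, $A$ maps $V(J)$ into $V(I)$ without increasing lengths, and
  $B$ does the same in the opposite direction. As they are inverse to each other
  on these cones, both preserve lengths. In particular, they are mutually
  inverse bijections between $Z^0(J)$ and $Z^0(I)$.

  The inequality $K_A \preceq CK$ means that
  $\| \sum_j a_j k_{A \lambda_j} \|^2 \le C \| \sum_j a_j k_{\lambda_j} \|^2$
  for all finite sums with $a_j \in \C$ and $\lambda_j \in Z^0(J)$. By
  \eqref{eqn:span}, there is thus a bounded operator $\Gamma_A: \F_J \to \F_I$
  with $\Gamma_A k_\lambda = k_{A\lambda}$ for $\lambda \in Z^0(J)$. In the same
  way we obtain $\Gamma_B$, and $\Gamma_B = \Gamma_A^{-1}$. For a polynomial
  $p$, equation \eqref{eqn:eigen} gives
  $\Gamma_B\, p(S_I)^*\, \Gamma_A k_\lambda = \overline{p(A\lambda)} k_\lambda$,
  that is,
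  \begin{equation*}
    \Gamma_A^*\, p(S_I)\, \Gamma_B^* = (p \circ A)(S_J).
  \end{equation*}
  Hence the similarity $T \mapsto \Gamma_A^* T \Gamma_B^*$ maps $\A_I$ into
  $\A_J$ and acts as composition with $A$. By symmetry, its inverse maps $\A_J$
  into $\A_I$.
\end{proof}

Unions of subspaces enter through the following lemma, which is also due to
Davidson, Ramsey and Shalit (see \cite[Lemma 7.5 and Proposition 7.6]{drs}).
Its proof uses two basic facts about an irreducible affine variety $W$ (see,
for instance, \cite{mumford}): $W$ has a smooth point, near which it is a complex
manifold, and a polynomial which vanishes on a Euclidean neighbourhood in $W$ of
such a point vanishes on all of $W$.

\begin{lem}
  \label{lem:span}
  If a linear map $A: \C^{d'} \to \C^d$ preserves the length of every vector in
  an irreducible variety $W \subset \C^{d'}$, then $A$ is isometric on
  $\spa(W)$.
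\end{lem}

\begin{proof}
  Let $\psi: U \to W$ be a holomorphic parametrization of a neighbourhood of a
  smooth point of $W$ by a ball $U$. The function
  \begin{equation*}
    (s,t) \mapsto \langle A \psi(s), A \psi(t) \rangle
    - \langle \psi(s), \psi(t) \rangle
  \end{equation*}
  is holomorphic in $s$, antiholomorphic in $t$ and zero for $s=t$, so it
  vanishes on $U \times U$. Hence $A$ is isometric on $\spa(\psi(U))$. This
  space equals $\spa(W)$, because every linear functional which vanishes on
  $\psi(U)$ vanishes on $W$.
\end{proof}

\section{A domination result}

We now show that the kernel inequalities in Proposition \ref{prop:similarity}
are always satisfied.

\begin{thm}
  \label{thm:domination}
  Let $V_1,\ldots,V_r \subset \C^{d'}$ be subspaces, and let
  $A: \C^{d'} \to \C^d$ be a linear map which is isometric on each of them. Then
  there is a constant $C \ge 1$ such that
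  \begin{equation*}
    K_A \preceq C K \quad \text{on } X = (V_1 \cup \ldots \cup V_r) \cap \B_{d'}.
  \end{equation*}
\end{thm}

\begin{proof}
  We use induction on $r$. If $r=1$, then $K_A = K$ on $X$. Let $r \ge 2$. Write
  $P$ for the orthogonal projection onto $E = V_1 \cap \ldots \cap V_r$, put
  $Q = 1-P$, and let $Q_i$ be the orthogonal projection onto $V_i^\bot$. We make
  three observations.

  First, if $w \in V_i$, then $Qw \in V_i \ominus E$, so $AQw$ is orthogonal to
  $AE$ because $A$ is isometric on $V_i$. Since $A$ is also isometric on $E$, it
  follows that $G_A = G_P + G_{AQ}$ on $X$. Together with
  $\langle z,w \rangle = G_P(z,w) + G_Q(z,w)$, this gives
  \begin{equation}
    \label{eqn:difference}
    K_A - K_P = K_P K_A G_{AQ} \quad \text{and} \quad
    K - K_P = K_P K G_Q \quad \text{on } X.
  \end{equation}

  Second, the positive matrix $\sum_i Q_i$ has kernel $E$, so it dominates a
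  positive multiple of $Q$. Hence $(AQ)^* (AQ) \le c \sum_i Q_i$ for some
  $c \ge 1$. Moreover, $Q_i \le Q$ for all $i$. By \eqref{eqn:gram},
  \begin{equation}
    \label{eqn:linear}
    G_{AQ} \preceq c \sum_{i=1}^r G_{Q_i} \quad \text{and} \quad
    \sum_{i=1}^r G_{Q_i} \preceq r\, G_Q.
  \end{equation}

  Third, each of the sets $X \setminus V_i$ is covered by $r-1$ of the
  subspaces. By induction, there is $C' \ge 1$ such that $C'K - K_A$ is positive
  on each of these sets. The kernel $(C'K - K_A) G_{Q_i}$ is then positive on
  $X \setminus V_i$, and it is zero whenever one of its arguments belongs to
  $V_i$. Adding zero rows and columns to a positive semidefinite matrix leaves
  it positive semidefinite, so
  \begin{equation}
    \label{eqn:cutoff}
    K_A G_{Q_i} \preceq C' K G_{Q_i} \quad \text{on all of } X
    \qquad (i=1,\ldots,r).
  \end{equation}

  Using the Schur product theorem, we now obtain on $X$
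  \begin{alignat*}{2}
    K_A - K_P = K_P K_A G_{AQ}
    &\preceq c\, K_P \sum_{i=1}^r K_A G_{Q_i}
      &\qquad& \text{by \eqref{eqn:difference} and \eqref{eqn:linear}} \\
    &\preceq c\, C' K_P \sum_{i=1}^r K G_{Q_i}
      && \text{by \eqref{eqn:cutoff}} \\
    &\preceq r c\, C' K_P K G_Q
      && \text{by \eqref{eqn:linear}} \\
    &= r c\, C' (K - K_P)
      && \text{by \eqref{eqn:difference}.}
  \end{alignat*}
  With $C = r c\, C' \ge 1$, this reads $K_A \preceq CK - (C-1) K_P$, and so
  $K_A \preceq CK$.
\end{proof}

\begin{rem*}
  Let $\gamma > 0$ be a lower bound for the non-zero eigenvalues of the matrices
  $\sum_{i \in N} Q_i$, where $N \subset \{1,\ldots,r\}$. Then
  $c = \max(1, \|A\|^2/\gamma)$ works at every stage of the induction, and the
  theorem holds with $C = r!\, c^{r-1}$.
\end{rem*}

This settles the conjecture of Davidson, Ramsey and Shalit anew.

\begin{cor}
  \label{cor:sufficiency}
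  If $A$ and $B$ are as in Theorem \ref{thm:main} {\normalfont (ii)}, then
  $f \mapsto f \circ A$ is an isomorphism from $\A_I$ onto $\A_J$ which is
  implemented by a similarity.
\end{cor}

\begin{proof}
  Let $V_1,\ldots,V_r$ be the linear spans of the irreducible components of
  $V(J)$. By the first assertion of Proposition \ref{prop:similarity} and Lemma
  \ref{lem:span}, $A$ is isometric on each $V_i$. Theorem \ref{thm:domination}
  therefore yields $K_A \preceq CK$ on a set containing $Z^0(J)$. The same
  reasoning applies to $B$, and Proposition \ref{prop:similarity} completes the
  proof.
\end{proof}

\section{Linearization of isomorphisms}

It remains to produce linear maps from an isomorphism. Neither the result nor the
ideas of this section are new. The result is from \cite{drs}. The rotation
argument in Lemma \ref{lem:origin} is the disc trick of \cite{shalit_solel} and
\cite[Proposition 4.7]{drs}, and the use of the Schwarz lemma to find the discs
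follows \cite{hartz17}.

Let us call a bijection $F: Z(J) \to Z(I)$ an \emph{equivalence} if
$f \mapsto f \circ F$ is an isomorphism from $\A_I$ onto $\A_J$. Inverses and
compositions of equivalences are equivalences. By Proposition
\ref{prop:similarity}, so are the rotations $z \mapsto \omega z$ of $Z(I)$ and of
$Z(J)$, for $\omega$ in the unit circle $\T$, since they leave $K$ unchanged.

\begin{lem}
  \label{lem:characters}
  If $\A_I$ and $\A_J$ are isomorphic, then there is an equivalence
  $F: Z(J) \to Z(I)$.
\end{lem}

\begin{proof}
  Let $\chi$ be a character of $\A_I$ and put
  $\lambda = (\chi(z_1),\ldots,\chi(z_d))$. Then $\chi(p) = p(\lambda)$ for all
  polynomials $p$, so $\lambda \in V(I)$. Characters are contractive and $S_I$
  is a row contraction, whence
  $\|\lambda\|^2 = \chi(\langle \cdot,\lambda \rangle) \le \|\lambda\|$. Thus
  $\lambda \in Z(I)$, and $\chi$ is evaluation at $\lambda$ by continuity. The
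  characters of $\A_I$ and $\A_J$ therefore correspond bijectively to the points
  of $Z(I)$ and $Z(J)$. Composing characters with an isomorphism
  $\Phi: \A_I \to \A_J$ gives a bijection $F: Z(J) \to Z(I)$ with
  $\Phi(f) = f \circ F$ for all $f \in \A_I$.
\end{proof}

We recall two properties of a holomorphic map $g$ from the open unit disc $\D$
into $\overline{\B_d}$. If $g$ is not constant, then $g(\D) \subset \B_d$
(maximum principle). If $g(0)=0$, then $\|g(t)\| \le |t|$ on $\D$, and equality
for a single $t \neq 0$ forces $g$ to be linear (Schwarz lemma).

The coordinates of an equivalence $F: Z(J) \to Z(I)$ lie in $\A_J$, so $F$ is a
uniform limit of polynomial maps. For every unit vector $u \in V(J)$, the
injective map $t \mapsto F(tu)$ is therefore continuous on $\overline{\D}$ and
holomorphic on $\D$. By the maximum principle, $F$ maps $Z^0(J)$ into $Z^0(I)$.
(If $V(J)$ contains no unit vector, then $Z(J)$ and $Z(I)$ consist of the origin
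alone, and this is trivial.)

\begin{lem}
  \label{lem:origin}
  If there is an equivalence $F: Z(J) \to Z(I)$, then there is one which maps
  $0$ to $0$.
\end{lem}

\begin{proof}
  Suppose that $a = F(0) \neq 0$, and let $b = F^{-1}(0)$ and
  $\rho = \|b\| \in (0,1)$. Consider the automorphism
  $\varphi(t) = (\rho - t)/(1-\rho t)$ of $\D$. The map
  $g(t) = F(\varphi(t) b/\rho)$ satisfies $g(0) = 0$ and $g(\rho) = a$, so
  $\|a\| \le \rho = \|b\|$ by the Schwarz lemma. Exchanging $F$ and $F^{-1}$
  gives the reverse inequality. Hence equality holds, and $g(t) = t a/\rho$.
  Taking $t = \omega \rho$, we find that
  \begin{equation*}
    F^{-1}(\omega a) = \frac{\varphi(\omega \rho)}{\rho}\, b
    \qquad (\omega \in \T).
  \end{equation*}
  The factor in front of $b$ is $0$ for $\omega = 1$ and $2/(1+\rho^2) > 1$ for
  $\omega = -1$, so it has modulus one for some $\omega \in \T$. For this
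  $\omega$, choose $\eta \in \T$ with $\eta F^{-1}(\omega a) = b$. Then the
  equivalence $z \mapsto F(\eta F^{-1}(\omega F(z)))$ maps $0$ to $F(b) = 0$.
\end{proof}

\begin{lem}
  \label{lem:linear}
  An equivalence $F: Z(J) \to Z(I)$ with $F(0)=0$ is the restriction of a linear
  map.
\end{lem}

\begin{proof}
  The Schwarz lemma, applied to the maps $t \mapsto F(tu)$ for unit vectors
  $u \in V(J)$, shows that $\|F(z)\| \le \|z\|$ on $Z^0(J)$. The same holds for
  $F^{-1}$, so there is equality, and all these maps are linear in $t$.
  Consequently,
  \begin{equation*}
    F(z) = \frac{1}{2\pi} \int_0^{2\pi} e^{-i\theta} F(e^{i\theta} z)\, d\theta
    \qquad (z \in Z(J)).
  \end{equation*}
  Applied to a polynomial map in place of $F$, the right-hand side returns its
  linear part. Thus, if polynomial maps converge to $F$ uniformly on $Z(J)$,
  then so do their linear parts. The restrictions of linear maps to $Z(J)$ form
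  a finite dimensional, and hence uniformly closed, space, which must then
  contain $F$.
\end{proof}

All parts of the classification are now in place.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  If (i) holds, then Lemmas \ref{lem:characters} and \ref{lem:origin} provide an
  equivalence $F$ with $F(0)=0$. By Lemma \ref{lem:linear}, $F$ and $F^{-1}$
  extend to linear maps $A$ and $B$, which proves (ii). The converse and the
  final assertion are Corollary \ref{cor:sufficiency}.
\end{proof}

\begin{rem*}
  In (ii), the map $A$ is a linear bijection from $\spa(V(J))$ onto
  $\spa(V(I))$, and its values on a complement of $\spa(V(J))$ can be changed
  freely. For $d = d'$, condition (ii) therefore says that some invertible
  $d \times d$ matrix carries $V(J)$ onto $V(I)$ and preserves the length of
  every vector in $V(J)$.
\end{rem*}

\end{document}
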